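\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}
\title{Left orders and sutured handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sutured Floer homology, bypass triangle, left order, L-space conjecture}

\begin{abstract}
We study a version of the L-space conjecture for sutured handlebodies. It predicts that when sutured Floer homology is larger than ordinary homology forces it to be, the fundamental group preserves a nontrivial ordering of the lifts of the positive region. We first show that this implication is preserved by gluing along disks which meet the sutures four times, and deduce it for all handlebodies glued in this way from balls and solid tori. We then count orderings by intersection theory on toric varieties. When all the pieces are balls, the count equals the excess dimension of the Floer homology.
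\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to produce group actions on the line from Floer homology. The L-space conjecture \cite{BGW} predicts that a closed irreducible $3$-manifold which is not an L-space has left-orderable fundamental group. We consider the analogous prediction for the sutured manifolds which can be cut into balls along disks. For these, the contact categories of disks of Honda and Tian \cite{HT} suggest that the question should be combinatorial.

Let $(H,\gamma)$ be a connected taut sutured handlebody with positive region $R_+$. Let $d(H)$ be the order of $H_1(H,R_+;\Z)$ if this group is finite, and $0$ otherwise. With $\F$ coefficients we always have $\dim SFH(H,\gamma)\ge d(H)$. We call $(H,\gamma)$ an {\em L-space} if equality holds (cf.\ \cite{FJR}). We call it {\em orderable} if $\pi_1(H)$ preserves a nonconstant total preorder on the set of components of the preimage of $R_+$ in the universal cover. For connected $R_+$, this means that $\pi_1(H)$ has an orientation-preserving action on $\R$ in which some point is fixed by $\pi_1(R_+)$ but not by $\pi_1(H)$. The prediction is:
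\begin{equation}\tag{L}
\text{if $(H,\gamma)$ is not an L-space, then it is orderable.}
\end{equation}

A {\em quadrilateral} is a properly embedded disk whose boundary meets the sutures transversely in four points.

\begin{thm}\label{thm main}
Let $(H,\gamma)$ be a connected taut sutured handlebody which is cut into balls and solid tori by disjoint quadrilaterals. Then $(H,\gamma)$ satisfies {\em (L)}. If all the pieces are balls, then $(H,\gamma)$ is orderable if and only if it is not an L-space.
\end{thm}

There is no restriction on the genus of $H$ or on the sutures of the solid tori. The first assertion is a special case of a gluing theorem, which shows in particular that a counterexample to (L) of least genus contains no essential quadrilateral.

\begin{thm}\label{thm glue}
Let $D_1,\dots,D_l$ be disjoint quadrilaterals in a connected taut sutured handlebody $(H,\gamma)$, and consider the $2^l$ sutured decompositions given by their orientations. Suppose that, whenever the result is taut, each of its components satisfies {\em (L)}. Then $(H,\gamma)$ satisfies {\em (L)}.
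\end{thm}

The second aim is to count orderings. Suppose $d(H)\ne0$, and fix a complete system of meridian disks, which may meet the sutures any number of times. We construct a compact complex scheme $\mathcal O$ which is nonempty exactly when $(H,\gamma)$ is orderable. Each connected component $C$ of $\mathcal O$ has an integer multiplicity $\mu(C)$.

\begin{thm}\label{thm count}
If $d(H)\neq 0$ and all the disks of the system are quadrilaterals, then
$$\dim SFH(H,\gamma)=d(H)+\sum_{C\in\pi_0(\mathcal O)}\mu(C).$$
Here $\mu(C)\ge0$ for all $C$, and $\mu(C)\ge1$ if $C$ is a point.
\end{thm}

These results fall short of (L) for all handlebodies, and they give no new case of the conjecture for closed manifolds. Two of the steps do hold for arbitrary disks. Orderability passes from a taut disk decomposition back to the original handlebody (Proposition~\ref{prop lift}). Also, the torsion polynomial of a non-orderable handlebody is a Lefschetz number on a product of permutohedral varieties (Proposition~\ref{prop lef}).

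The L-space conjecture is known for graph manifolds \cite{BC1,HRRW}. Boyer and Clay \cite{BC2} conjecture a relative version for manifolds with torus boundary, which involves actions where the peripheral subgroup has a fixed point. Property (L) is modeled on their conjecture. Levine and Lewallen \cite{LL} proved that strong L-spaces are not left-orderable by comparing the signs of the terms of a determinant. Our proof that the L-spaces glued from balls are not orderable is a relative form of their argument. The underlying linear algebra is the sign-reversal criterion of Fiedler and Pt\'ak \cite{FP}. The main additional ingredient is that tautness makes orderings stable under perturbation, which we derive from a theorem of Friedl and Kim \cite{FK}.

\s\n{\em Organization of the paper.} Section~\ref{sec sutured} collects what we need about sutured Floer homology. In Section~\ref{sec alg} we turn orderability into a finite system of sign conditions, and in Section~\ref{sec stable} we perturb its solutions. Theorems~\ref{thm main} and \ref{thm glue} are proved in Section~\ref{sec glue}, and Theorem~\ref{thm count} in Section~\ref{sec count}. A list of notation follows the last section.

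\section{Sutured handlebodies}\label{sec sutured}

\subsection{Definitions}

A {\em sutured handlebody} $(H,\gamma)$ is a finite disjoint union $H$ of oriented handlebodies, with a multicurve $\gamma$ which meets each component of $\partial H$ and divides $\partial H$ into regions $R_+$ and $R_-$. Balls are allowed, and we often omit $\gamma$. It is {\em balanced} if $\chi(R_+)=\chi(R_-)$ on each component, or equivalently $\chi(R_+)=\chi(H)$ on each component. It is {\em taut} if $R_\pm$ are incompressible and Thurston norm minimizing \cite{Ga}. Taut sutured handlebodies are balanced, and a taut ball has exactly one suture.

To {\em decompose} $H$ along an oriented disk $D$, we cut along $D$, add to $R_+$ the copy of $D$ whose normal points outward, and add the other copy to $R_-$.

\begin{notation}
If $H$ is taut, $\rk(H)$ is the product of the dimensions of $SFH$ over the components of $H$. Otherwise $\rk(H)=0$. We define $d(H)$ for disconnected $H$ as in the introduction, so it is also multiplicative.
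\end{notation}

\subsection{Known results}

We use the following facts about a connected balanced sutured handlebody.

\begin{enumerate}
\item[(F1)] $SFH(H,\gamma)\ne0$ if and only if $H$ is taut, and a taut ball has $\rk=1$ \cite{J1,J2}. In particular $\rk(H)=\dim SFH(H,\gamma)$.
\item[(F2)] Decomposition along a disk which meets $\gamma$ twice preserves tautness in both directions \cite{Ga} and preserves $\rk$ \cite{J1}.
\item[(F3)] If $\gamma,\gamma',\gamma''$ form a bypass triangle on $\partial H$, then their sutured Floer homologies form an exact triangle (Honda; see \cite{EVZ}).
\item[(F4)] The Spin$^c$-graded Euler characteristic of $SFH(H,\gamma)$ is the torsion $\tau(H,R_+)\in\Z[H_1(H)]$, up to units and conjugation \cite{FJR}. Hence $\rk(H)$ is at least the sum of the absolute values of the coefficients of $\tau$, which is at least $d(H)$.
\item[(F5)] A solid torus with two sutures, each of winding number $w\ge1$, has $\rk=w$ \cite{J3}.
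\item[(F6)] If $H$ is taut, there is a unitary local system $\mathcal V$ on $H$ of finite positive rank with $H_*(H,R_+;\mathcal V)=0$.
\end{enumerate}

For (F6), Friedl and Kim \cite{FK} give $\mathcal V$ with $H_1(H,R_+;\mathcal V)=0$ when $H$ is not a ball or a solid torus. The groups $H_0$ and $H_3$ vanish, so $H_2$ vanishes because $\chi(H,R_+)=0$. For a ball we take the trivial local system, and for a solid torus a generic one of rank one.

\subsection{Quadrilaterals}

\begin{lemma}\label{lem bypass}
Let $H_+$ and $H_-$ be the decompositions of $H$ along the two orientations of a quadrilateral $D$. Then $\rk(H)\le\rk(H_+)+\rk(H_-)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected and taut. Label the points of $\partial D\cap\gamma$ by $1,2,3,4$ in cyclic order. Consider the bypass triangle $\gamma,\gamma',\gamma''$ of the arc of $\partial D$ which runs from $1$ through $2$ to $3$.

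Near this arc, one of the new dividing sets, say $\gamma'$, consists of three arcs. The first joins the strands $1,2$ on one side of $\partial D$, the second joins the strands $2,3$ on the other side, and the third crosses $\partial D$. Thus $D$ meets $\gamma'$ twice. After decomposing $(H,\gamma')$ along $D$, the strands are matched as $(12)(34)$ on one copy of $D$ and as $(23)(41)$ on the other. This is one of $H_\pm$. For $\gamma''$ the two matchings are exchanged, which gives the other one. The lemma follows from (F1)--(F3).
\end{proof}

\section{Algebraic description of orderings}\label{sec alg}

Throughout this section $H$ is taut.

\subsection{Notation for disk systems}

Fix a finite set $X$ of disjoint oriented disks which cut $H$ into balls. We arrange that the boundary of each disk meets $\gamma$ transversely and nontrivially. Let $B$ be the set of balls and let $G$ be the dual graph, with vertices $B$ and edges $X$. Then $G\simeq H$.

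\begin{notation}
For $x\in X$, let $E_x$ be the set of arcs of $\partial x\cap R_+$, and put $E=\bigsqcup_xE_x$. Let $V$ be the set of components of $R_+$ cut along $E$. Each $i\in E_x$ lies between two elements $s(i),t(i)\in V$, where $s(i)$ is adjacent to the copy of $x$ whose normal points outward.
\end{notation}

Each $v\in V$ is $\pi_1$-injective in $R_+$, hence in $H$, and lies on the boundary of a ball. So $v$ is a disk. Therefore the graph $\Gamma$ with vertices $V$ and edges $E$ is homotopy equivalent to $R_+$, and the natural map $\Gamma\to G$ models the inclusion $R_+\subset H$.

\begin{defn}
A {\em solution} is a function $p:V\to\R$ such that
\begin{equation}\label{eq sol}
\sgn\big(p(s(i))-p(s(j))\big)=\sgn\big(p(t(i))-p(t(j))\big)
\end{equation}
for all $x\in X$ and $i,j\in E_x$. Here $\sgn$ takes values in $\{-1,0,1\}$. A solution is {\em trivial} if it is constant on the vertices of each ball.
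\end{defn}

\begin{lemma}\label{lem finite}
A connected $H$ is orderable if and only if it has a nontrivial solution.
\end{lemma}

\begin{proof}
Suppose an invariant preorder is given. Choose a lift of each ball to the universal cover, restrict the preorder to the vertices in this lift, and represent it by real numbers. This defines $p$. By invariance, $p$ represents the preorder in every lift of every ball. Along a lift of $x$, the lifts of $s(i)$ and $t(i)$ lie in the same component of the preimage of $R_+$, so \eqref{eq sol} holds. Any two adjacent lifted balls meet a common component. Hence if $p$ is trivial, then the preorder is constant.

Conversely, let $p$ be a solution. For each $x$, condition \eqref{eq sol} gives an increasing homeomorphism $h_x$ of $\R$ with $h_x(p(s(i)))=p(t(i))$ for all $i\in E_x$. The maps $h_x$ define a flat $\R$-bundle over $G$, and $p$ is a flat section of its pullback to $\Gamma$. Trivialize the bundle over the universal cover of $G$. We obtain an action of $\pi_1(H)$ on $\R$ and an equivariant real function on the components of the preimage of $R_+$. This function is nonconstant if $p$ is nontrivial.
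\end{proof}

\subsection{Linear solutions}

Let $W=\R^V/\R^B$, where $\R^B$ is the space of trivial solutions, and let $U_x=\R^{E_x}/\R$ be the space of functions on $E_x$ modulo constants. Pullback gives maps $s_x^*,t_x^*:W\to U_x$. For $m=(m_x)\in\R^X$, define
$$\Lambda_m=\bigoplus_x\,(t_x^*-m_xs_x^*):W\longrightarrow\bigoplus_xU_x.$$
The two spaces have the same dimension, since $\chi(\Gamma)=\chi(G)$. Using bases of their integer lattices, put $\Delta(m)=\det\Lambda_m$. This is an integer polynomial, defined up to sign.

\begin{lemma}\label{lem linear}$\mbox{}$
\begin{enumerate}
\item $|\Delta(1,\dots,1)|=d(H)$.
\item If $B$ has one element, then $\Delta$ is the torsion $\tau(H,R_+)$, up to units and conjugation.
\item If $\Delta(m)=0$ for some $m\in\R_{>0}^X$, then there is a nontrivial solution.
\item If every disk in $X$ is a quadrilateral, then the converse of {\em (3)} holds.
\end{enumerate}
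\end{lemma}

\begin{proof}
The map of cellular cochains $C^*(G)\to C^*(\Gamma)$ is injective. The quotient is a two-term complex with differential $\Lambda_{(1,\dots,1)}$, and it computes $H^{*+1}(H,R_+)$. This gives (1).

If $B$ has one element, then $X$ is a basis of $H_1(H)$. Twist both complexes by the character $x\mapsto m_x$. The differential of the quotient becomes $\Lambda_m$, which gives (2).

If $\Lambda_mp=0$, then the two differences in \eqref{eq sol} agree up to the factor $m_x>0$. This gives (3). For a quadrilateral, $U_x$ is a line, and \eqref{eq sol} says that $t_x^*p=m_xs_x^*p$ for some $m_x>0$. This gives (4).
\end{proof}

\begin{example}\label{ex torus}
Let $H$ be a solid torus whose sutures meet a meridian disk minimally in $2k$ points. We can take $V=E=\Z/k$, with $s(i)=i$ and $t(i)=i+a$. So the gluing is a power of the rotation which defines the Serre functor in \cite{HT}. Let $r=\gcd(a,k)$. Then $R_+$ has $r$ components, and
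$$\Delta(m)=\pm(1-m^{k/r})^r/(1-m).$$
An increasing bijection of a finite subset of $\R$ is the identity. Hence the solutions are the functions which are invariant under the rotation, and a nontrivial one exists exactly when $r>1$.
\end{example}

\section{Stability of solutions}\label{sec stable}

A solution may take equal values at different vertices, and a perturbation must then break these ties compatibly on the two sides of each disk. We show that tautness makes this possible.

\subsection{Stable solutions}

Let $H$ be taut and let $p$ be a solution. Call two vertices equivalent if they lie in the same ball and have the same value of $p$. Call two edges equivalent if they belong to the same $E_x$ and their images under $s$ are equivalent. By \eqref{eq sol}, using $t$ in place of $s$ gives the same relation. The sets $V_p$ and $E_p$ of equivalence classes form a graph $\Gamma_p$, and $\Gamma\to G$ factors through the surjection $\Gamma\to\Gamma_p$. The coboundary map $q\mapsto q\circ t-q\circ s$ induces
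$$\delta_p:\R^V/\R^{V_p}\longrightarrow\R^E/\R^{E_p}.$$

\begin{defn}
The solution $p$ is {\em stable} if $\delta_p$ is surjective.
\end{defn}

\begin{lemma}\label{lem perturb}
If $q\in\R^V$ satisfies $\delta_pq=0$, then $p+\varepsilon q$ is a solution for all small $\varepsilon$. The bound on $\varepsilon$ is uniform for $q$ in a bounded set.
\end{lemma}

\begin{proof}
If $i,j\in E_x$ are inequivalent, then both differences in \eqref{eq sol} are nonzero for $p$, and their signs persist. If they are equivalent, then both differences vanish for $p$. In that case $\delta_pq=0$ gives $q(s(i))-q(s(j))=q(t(i))-q(t(j))$.
\end{proof}

\begin{lemma}\label{lem euler}
For every solution $p$, we have $\chi(\Gamma_p)\le\chi(\Gamma)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Regard the local system $\mathcal V$ of (F6) as a local system on $G$, and pull it back to $\Gamma_p$ and $\Gamma$. The composition
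$$H_*(\Gamma;\mathcal V)\to H_*(\Gamma_p;\mathcal V)\to H_*(G;\mathcal V)$$
is an isomorphism, so the first map is injective. The first map is also surjective in degree $0$, since $\Gamma\to\Gamma_p$ is surjective. Thus the two graphs have twisted $H_0$ of equal dimension, and the twisted $H_1$ of $\Gamma_p$ is at least as large as that of $\Gamma$. Twisted Euler characteristics are the ordinary ones multiplied by the rank of $\mathcal V$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop stable}
If a taut sutured handlebody has a nontrivial solution, then it has a nontrivial stable solution.
\end{prop}

\begin{proof}
Choose a solution $p$ with $|V_p|$ maximal. It is nontrivial, since the trivial solutions are those with $|V_p|=|B|$. Suppose $q$ represents a nonzero element of $\ker\delta_p$. By Lemma~\ref{lem perturb}, $p+\varepsilon q$ is a solution for small $\varepsilon>0$, and it has more vertex classes than $p$. This contradiction shows that $\delta_p$ is injective. The dimension of its source minus that of its target is
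$$(|V|-|V_p|)-(|E|-|E_p|)=\chi(\Gamma)-\chi(\Gamma_p),$$
which is nonnegative by Lemma~\ref{lem euler}. Hence $\delta_p$ is bijective.
\end{proof}

\subsection{Disk decompositions}\label{ssec decomp}

Let $H$ be taut, let $Y\subset X$, and let $H'$ be the decomposition of $H$ along the oriented disks in $Y$. Suppose that $H'$ is also taut. The disks in $X'=X\setminus Y$ cut $H'$ into the same set $B$ of balls. We denote the objects associated to $(H',X')$ with primes.

For $y\in Y$, the copy of $y$ which is added to $R_+$ is attached along an arc to $s(i)$ for each $i\in E_y$. Let $J$ be the bipartite graph on $V\sqcup Y$ with one edge from $y$ to $s(i)$ for each $i\in E_y$. The elements of $V'$ correspond to the components of $J$ and are homotopy equivalent to them. They are disks because $H'$ is taut, so $J$ is a forest.

On a forest, any function on the edges is a coboundary. Therefore the sequence
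\begin{equation}\label{eq exact}
0\longrightarrow\R^{V'}\longrightarrow\R^V\xrightarrow{\ (s_y^*)\ }\bigoplus_{y\in Y}U_y\longrightarrow0
\end{equation}
is exact, and so is the corresponding sequence of integer lattices. The maps $s_x^*,t_x^*$ of $H'$ are the restrictions of those of $H$.

\begin{prop}\label{prop lift}
Let $H$ be connected and taut, and let $H'$ be a taut decomposition of $H$ along disjoint oriented disks, each of which meets the sutures. If some component of $H'$ is orderable, then $H$ is orderable.
\end{prop}

\begin{proof}
Extend the given set $Y$ of disks to a system $X$ which cuts $H$ into balls. By Lemma~\ref{lem finite} and Proposition~\ref{prop stable}, $H'$ has a nontrivial stable solution $p\in\R^{V'}$. View $p$ as an element of $\R^V$, so that $s_y^*p=0$ for $y\in Y$.

\s\n{\bf Step 1.} Let $\delta:\R^V\to\R^{E'}/\R^{E'_p}$ be the map $q\mapsto q\circ t-q\circ s$. Its restriction to $\R^{V'}$ is surjective, since $p$ is stable. Define
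$$\Phi_\varepsilon:\R^V\longrightarrow\big(\R^{E'}/\R^{E'_p}\big)\oplus\bigoplus_{y\in Y}U_y,\qquad
q\longmapsto\big(\delta q,\,(s_y^*q-\varepsilon t_y^*q)_{y\in Y}\big).$$
The map $\Phi_0$ is surjective. Indeed, by \eqref{eq exact} we can first prescribe the second component and then correct the first by an element of $\R^{V'}$. Hence $\Phi_\varepsilon$ is surjective for small $\varepsilon$, with uniformly bounded right inverses. We obtain a bounded family $q_\varepsilon\in\R^V$ with
$$\delta q_\varepsilon=0,\qquad s_y^*q_\varepsilon-\varepsilon t_y^*q_\varepsilon=t_y^*p\quad(y\in Y).$$

\s\n{\bf Step 2.} Put $p_\varepsilon=p+\varepsilon q_\varepsilon$ for small $\varepsilon>0$. Since $\delta q_\varepsilon=0$, the proof of Lemma~\ref{lem perturb} shows that $p_\varepsilon$ satisfies \eqref{eq sol} for $x\in X'$. For $y\in Y$ we have
$$s_y^*p_\varepsilon=\varepsilon\,s_y^*q_\varepsilon=\varepsilon\,t_y^*p_\varepsilon,$$
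so \eqref{eq sol} holds for $y$ as well. Finally $p$ is nonconstant on the vertices of some ball, and so is $p_\varepsilon$. By Lemma~\ref{lem finite}, $H$ is orderable.
\end{proof}

\section{Gluing along quadrilaterals}\label{sec glue}

\subsection{Multi-affine polynomials}

A polynomial is {\em multi-affine} if it has degree at most one in each variable.

\begin{lemma}\label{lem sign}
A nonzero real multi-affine polynomial has a zero with positive coordinates if and only if it has coefficients of both signs.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, take a monomial with nonzero coefficient. Set its variables equal to $\lambda$ and the other variables equal to $\lambda^{-1}$. As $\lambda\to\infty$ this monomial dominates all the others. So a polynomial with coefficients of both signs takes both signs on the positive orthant, which is connected.
\end{proof}

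\subsection{Proofs of the gluing results}

\begin{proof}[Proof of Theorem~\ref{thm glue}]
Suppose that $H$ is not orderable. We will show that $\rk(H)\le d(H)$.

Orient the quadrilaterals, and extend $Y=\{D_1,\dots,D_l\}$ to a system $X$ which cuts $H$ into balls. For $\sigma\subset Y$, let $H_\sigma$ be the decomposition along $Y$ in which the disks of $\sigma$ keep their orientations and the others are reversed. Reversing a disk exchanges its maps $s$ and $t$.

\s\n{\bf Step 1.} If $H_\sigma$ is taut, then none of its components is orderable, by Proposition~\ref{prop lift}. By hypothesis they are all L-spaces, so $\rk(H_\sigma)=d(H_\sigma)$. Repeated use of Lemma~\ref{lem bypass} gives
\begin{equation}\label{eq upper}
\rk(H)\le\sum_{\sigma:\ H_\sigma\text{ taut}}d(H_\sigma).
\end{equation}

\s\n{\bf Step 2.} Set $m_x=1$ for $x\notin Y$. Each $y\in Y$ contributes the single row $t_y^*-m_ys_y^*$ to $\Lambda_m$. Expanding in these rows, we get a multi-affine polynomial
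$$\Delta=\sum_{\sigma\subset Y}a_\sigma\prod_{y\in\sigma}m_y.$$
Up to sign, $a_\sigma$ is the determinant obtained by replacing the row of $y$ by $s_y^*$ for $y\in\sigma$, and by $t_y^*$ for $y\in Y\setminus\sigma$.

Suppose $H_\sigma$ is taut. By the integral form of \eqref{eq exact}, these $l$ rows map the integer lattice of $W$ onto $\Z^l$, and the kernel is the corresponding lattice for $H_\sigma$. On this kernel the remaining rows give the map $\Lambda_{(1,\dots,1)}$ of $H_\sigma$. Hence Lemma~\ref{lem linear}(1) gives
\begin{equation}\label{eq coeff}
|a_\sigma|=d(H_\sigma)\qquad\text{if $H_\sigma$ is taut.}
\end{equation}

\s\n{\bf Step 3.} By Lemmas~\ref{lem finite} and \ref{lem linear}(3), $\Delta$ has no positive zero. By Lemma~\ref{lem sign}, the nonzero $a_\sigma$ all have the same sign. Therefore
$$d(H)=\Big|\sum_\sigma a_\sigma\Big|=\sum_\sigma|a_\sigma|\ge\rk(H),$$
by \eqref{eq upper} and \eqref{eq coeff}. By (F4), $H$ is an L-space.
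\end{proof}

\begin{lemma}\label{lem rank}
Let $H$ be connected and taut, and let $X$ be a system of quadrilaterals which cuts $H$ into one ball. Then $\rk(H)=\sum_{\sigma\subset X}|a_\sigma|$, where the $a_\sigma$ are the coefficients of $\Delta$.
\end{lemma}

\begin{proof}
Take $Y=X$ above. Each taut $H_\sigma$ is a ball with one suture, so $\rk(H_\sigma)=1=|a_\sigma|$ by (F1) and \eqref{eq coeff}. (The proof of \eqref{eq coeff} made no assumption on orderability.) Lemma~\ref{lem bypass} then gives $\rk(H)\le\sum|a_\sigma|$. The reverse inequality follows from (F4) and Lemma~\ref{lem linear}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
For the first assertion, by Theorem~\ref{thm glue} it suffices to check (L) for taut balls and solid tori. A taut ball is an L-space. The sutures of a taut solid torus are parallel curves of some winding number $w\ge1$.

\s\n{\bf Case 1.} There are two sutures. Then $d=w$, and the solid torus is an L-space by (F5).

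\s\n{\bf Case 2.} There are at least four sutures. Then $R_+$ is disconnected. Any total order on its components pulls back to a nonconstant invariant preorder, so the solid torus is orderable.

\s
Now suppose that all the pieces are balls and that $H$ is orderable. Discard the quadrilaterals in a spanning tree of $G$, so that the remaining ones cut $H$ into one ball. The polynomial $\Delta$ is nonzero by Lemma~\ref{lem rank} and (F1), and it has a positive zero by Lemma~\ref{lem linear}(4). By Lemma~\ref{lem sign} it has coefficients of both signs. Hence
$$\rk(H)=\sum|a_\sigma|>\Big|\sum a_\sigma\Big|=d(H).\qedhere$$
\end{proof}

\section{Counting orderings}\label{sec count}

In this section $H$ is connected and taut of genus $g\geq 1$, with $d(H)\ne0$, and $X$ is a system of $g$ disks which cuts $H$ into one ball. We use standard facts about toric varieties \cite{F1} and intersection products \cite{F2}.

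\subsection{The scheme $\mathcal O$}

The hyperplanes $u_i=u_j$ define a complete fan in $U_x$, whose cones correspond to the total preorders on $E_x$. Let $P_x$ be its toric variety, the {\em permutohedral variety}. It is smooth and projective, and its cohomology ring is generated by the toric divisors. Put $P=\prod_xP_x$ and $N=\dim P=\dim W$.

Pull all of these hyperplanes back to $W$ by the maps $s_x^*$ and $t_x^*$. Their common intersection lies in $\ker\Lambda_{(1,\dots,1)}=0$, so they define a complete fan in $W$. Let $Z$ be its toric variety and let $T\subset Z$ be the open torus. The maps $(s_x^*)$ and $(t_x^*)$ induce toric morphisms
$$\mathbf s,\mathbf t:Z\longrightarrow P.$$
For a vector $m$ of positive integers, let $\phi_m:P\to P$ be the morphism induced by multiplication by $m_x$ on each $U_x$. It preserves every torus orbit. Let $\mathcal X_m\subset Z$ be the closed subscheme defined by $\mathbf t=\phi_m\circ\mathbf s$.

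\begin{lemma}\label{lem orbit}$\mbox{}$
\begin{enumerate}
\item If $\Delta(m)\ne0$, then $\mathcal X_m\cap T$ consists of $|\Delta(m)|$ reduced points.
\item Let $p\in W$, and consider the cone which contains $p$ in its relative interior. Its orbit meets $\mathcal X_m$ if and only if $p$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The scheme $\mathcal X_m\cap T$ is the kernel of the isogeny of complex tori induced by $\Lambda_m$.

(2) The morphism $\phi_m\circ\mathbf s$ maps the orbit of $p$ into the orbit of $(s_x^*p)$, and $\mathbf t$ maps it into the orbit of $(t_x^*p)$. These two orbits coincide if $p$ is a solution and are disjoint otherwise. Toric morphisms take distinguished points of orbits to distinguished points. So if $p$ is a solution, the distinguished point of its orbit lies in $\mathcal X_m$.
\end{proof}

\begin{defn}
Let $\mathcal X=\mathcal X_{(1,\dots,1)}$ and $\mathcal O=\mathcal X\setminus T$. The refined pullback of the diagonal of $P\times P$ by $(\mathbf t,\mathbf s)$ is a zero-cycle class on $\mathcal X$. For a connected component $C$ of $\mathcal O$, let $\mu(C)$ be the degree of the part of this class which is supported on $C$.
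\end{defn}

By Lemma~\ref{lem orbit}(1), $\mathcal O$ is open and closed in $\mathcal X$, so $\mu(C)$ is well defined. By Lemmas~\ref{lem orbit}(2) and \ref{lem finite}, $\mathcal O$ is nonempty exactly when $H$ is orderable.

\subsection{A Lefschetz formula}

For $e=(e_x)\in\Z_{\geq0}^X$, let $\Pi_e$ be the K\"unneth component of the diagonal class of $P\times P$ which lies in
$$H^{2N-2\sum e_x}(P)\otimes\bigotimes_xH^{2e_x}(P_x).$$
Define
$$b_e=\int_Z(\mathbf t,\mathbf s)^*\Pi_e,\qquad L(m)=\sum_eb_e\prod_xm_x^{e_x}.$$
Thus $L$ is the graded Lefschetz number of the correspondence $Z$ on $P$.

\begin{prop}\label{prop lef}
We have
$$L(1,\dots,1)=d(H)+\sum_{C\in\pi_0(\mathcal O)}\mu(C).$$
If $H$ is not orderable, then $L=\pm\Delta$ as polynomials.
\end{prop}

\begin{proof}
The map $\phi_m^*$ multiplies each toric divisor of $P_x$ by $m_x$. It therefore acts on $H^{2e_x}(P_x)$ by $m_x^{e_x}$. Hence $L(m)$ is the degree of the pullback of the diagonal by $(\mathbf t,\phi_m\circ\mathbf s)$. This pullback is supported on $\mathcal X_m$, and each isolated reduced point in the smooth open set $T$ contributes $1$. Taking $m=(1,\dots,1)$ gives the first assertion.

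If $H$ is not orderable, then $\mathcal X_m\subset T$ for all $m$, by Lemma~\ref{lem orbit}(2). Moreover $\Delta$ has a constant nonzero sign on $\R_{>0}^X$, by Lemma~\ref{lem linear}(3). So $L(m)=|\Delta(m)|=\pm\Delta(m)$ for all positive integer vectors $m$, with a sign independent of $m$. The two polynomials therefore agree.
\end{proof}

\subsection{The case of quadrilaterals}

\begin{proof}[Proof of Theorem~\ref{thm count}]
Here $P=(\mathbb P^1)^g$, and the diagonal of each factor has class $[\mathrm{pt}]\otimes1+1\otimes[\mathrm{pt}]$. The vectors $e$ with $\Pi_e\ne0$ are the indicator functions of the subsets $\sigma\subset X$. For such an $e$, the number $b_e$ is the degree of the toric morphism $Z\to P$ whose $x$-coordinate is given by $s_x^*$ for $x\in\sigma$ and by $t_x^*$ for $x\notin\sigma$. This degree is the absolute value of the determinant of the lattice map, which is $|a_\sigma|$. By Lemma~\ref{lem rank},
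$$L(1,\dots,1)=\sum_\sigma|a_\sigma|=\dim SFH(H,\gamma),$$
and the formula follows from Proposition~\ref{prop lef}.

The normal bundle of the diagonal is the tangent bundle of $(\mathbb P^1)^g$, which is generated by global sections. Hence the refined pullback is represented by a nonnegative cycle on $\mathcal X$ \cite[Theorem~12.1]{F2}, and $\mu(C)\ge0$. An isolated point is a proper component of the intersection, so its multiplicity is at least $1$ \cite[Proposition~7.1]{F2}.
\end{proof}

\begin{example}
Draw a triangle with vertices $1,2,3$ on the boundary of a ball, and double the edge $12$. Thicken the vertices to positive regions and the four edges to squares, leaving the three faces as negative regions. Glue the squares in pairs by orientation-reversing maps, so that a disk $x$ takes $(1,2)$ to $(2,3)$ and a disk $y$ takes $(1,3)$ to $(1,2)$. The result is a balanced handlebody of genus two.

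In the coordinates $u=p(2)-p(1)$ and $v=p(3)-p(2)$, the rows of $\Lambda_m$ are $v-m_xu$ and $u-m_y(u+v)$. Hence
$$\Delta=\pm(1-m_y-m_xm_y).$$
The proof of Lemma~\ref{lem linear}(2) applies because the vertices are disks, so the handlebody is taut by (F4) and (F1). We have $d=1$ and $\dim SFH=3$. The nontrivial solutions form the two open cones $u,v>0$ and $u,v<0$. Thus $\mathcal O$ consists of two points, each of multiplicity one.
\end{example}

\begin{rmk}
A quadrilateral is the case $n=1$ of \cite{HT}, in which both components $\mathcal C_{1,0}$ and $\mathcal C_{1,1}$ of the contact category have extremal Euler class and correspond to sutured decompositions. For a disk with $2n+2\ge6$ marked points there are also components $\mathcal C_{n,e}$ with $0<e<n$. They correspond to the intermediate powers of $m_x$ in $\Delta$, which need not dominate for any positive weights. So Lemma~\ref{lem sign} is no longer available. By Proposition~\ref{prop lef}, (L) would imply that $b_e\ge0$ for every non-orderable handlebody. We do not know how to prove this in general.
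\end{rmk}

\section*{Index of notation}

\n $d(H)$: the order of $H_1(H,R_+)$, or $0$ if it is infinite (Introduction)

\n $\rk(H)$: the dimension of sutured Floer homology (Section~\ref{sec sutured})

\n $X,B,G$: the disks, the balls, and the dual graph (Section~\ref{sec alg})

\n $V,E,\Gamma,s,t$: the graph of $R_+$ and its endpoint maps (Section~\ref{sec alg})

\n $W,U_x,\Lambda_m,\Delta$: the weighted linear system and its determinant (Section~\ref{sec alg})

\n $\Gamma_p,\delta_p$: the quotient graph of a solution and the relative coboundary (Section~\ref{sec stable})

\n $H_\sigma,a_\sigma$: the decompositions and the coefficients of $\Delta$ (Section~\ref{sec glue})

\n $P,Z,\mathcal O,\mu,L$: the toric varieties, the scheme of orderings, its multiplicities, and the Lefschetz number (Section~\ref{sec count})

\end{document}
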